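# Doubly reflected BSDEs with jumps, without separation and without comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamadène and Wang solved the doubly reflected BSDE driven by a Brownian motion and a Poisson measure when the barriers are càdlàg and completely separated. We remove the separation hypothesis. In an arbitrary filtration, with optional square-integrable barriers and a driver depending on the Brownian and jump integrands, a classical solution exists if and only if some semimartingale lies between the barriers. A unique, possibly non-semimartingale, solution exists if and only if some regulated optional process lies between them, which is automatic for càdlàg barriers. The solution is Lipschitz in the barriers with a universal constant. For càdlàg barriers and Lipschitz drivers it is the limit of the penalization scheme. The comparison principle is false in this generality and is not used.

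## 1. Known results and what is new

Consider the equation of Cvitanić and Karatzas [CK], with jumps:
$$
Y_t=\xi+\int_t^T f(s,Y_s,Z_s,V_s)\,ds+\int_t^T d(K^+-K^-)-\int_t^T Z_s\,dB_s-\int_t^T\!\!\int_E V_s(e)\,\tilde\mu(ds,de).\tag{1}
$$
Here $L\le Y\le U$, and $K^\pm$ act only at the barriers. The main theorem of Hamadène and Wang [HW, Theorem 4.2], which extends [HH], gives existence and uniqueness for Lipschitz $f$, square-integrable data and càdlàg barriers satisfying
$$
L_t<U_t\quad\text{and}\quad L_{t-}<U_{t-}\qquad\text{for all }t.\tag{H}
$$

The strongest later results known to me are the following.

| Reference | Filtration | Barriers | Separation assumed | Driver |
|---|---|---|---|---|
| Grigorova–Imkeller–Ouknine–Quenez [GIOQ] | general | optional | a difference of square-integrable supermartingales in between | $f(t,y,z,v)$ |
| Klimsiak–Rzymowski [KR1] | general | optional | a semimartingale in between | $f(t,y)$ |
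| Klimsiak–Rzymowski [KR2] | Brownian | optional | a semimartingale in between | $f(t,y,z)$ |
| Klimsiak [K] | general | càdlàg | none | $f(t,y)$ |
| Klimsiak–Rzymowski [KR3] | Brownian | càdlàg | none | $f(t,y,z)$ |
| **This paper** | **general** | **optional** | **a regulated process in between (automatic if $L$ or $U$ is càdlàg)** | $f(t,y,z,v)$ |

In addition, Topolewski [To] treats (H) in general filtrations, and [KR4] characterizes the integrable Mokobodzki condition. The introduction of [K] leaves drivers depending on the martingale part for future work, and [KR3] treats the Brownian case.

Jumps bring a specific obstruction. The existing constructions for touching barriers, including the local solutions of [HH, HW], rest on comparison. Comparison fails for drivers that are merely Lipschitz in $v$ [BBP]. For example, with a standard Poisson process $N$, $f=-2v$ and $\xi=N_T\ge0$, the unreflected solution has $Y_0=-T$. The known estimates with respect to the barriers either use comparison [DQS, K] or depend on semimartingale-type norms of the barriers [CM, PZ].

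We prove three results without comparison:

- necessary and sufficient conditions for existence, together with uniqueness (Theorem A);
- a Lipschitz estimate in the barriers, with a constant independent of them (Theorem B);
- convergence of the penalization scheme (Theorem C).

For barriers that are not càdlàg, Theorem A(1) appears to be new even in a Brownian filtration. We keep the square integrability of the barriers assumed in [HW], so the $L^1$ theories of the papers above are not subsumed.

## 2. Setting and results

The filtration satisfies the usual conditions, and $T<\infty$. Stopping times take values in $[0,T]$. A *chain* for $[\sigma,\tau]$ is an increasing sequence of stopping times in $[\sigma,\tau]$ that a.s. equals $\tau$ from some index on.

The space $\mathcal S^2$ consists of optional processes with $\|X\|^2:=\mathbb E\sup_t X_t^2<\infty$. A process is *regulated* if its paths have left and right limits. We write $\Delta X=X-X_-$ and $\Delta^+X=X_+-X$.

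A regulated optional process $X$ is a *semimartingale on* $[\sigma,\tau]$ if
$$
X_t=X_\sigma+\hat X_t+\sum_{\sigma\le s<t}\Delta^+X_s,\qquad t\in[\sigma,\tau],
$$
where the sum converges absolutely and $\hat X$ is a càdlàg semimartingale, null up to $\sigma$ and stopped at $\tau$. If $X\in\mathcal S^2$, the jumps of $\hat X$ are dominated by a square-integrable variable. Hence $\hat X=M^X+A^X$ uniquely, with $M^X$ a locally square-integrable martingale and $A^X$ predictable of finite variation.

**The noise.** Let $(W^i)_{i\in I}$ be a countable family of square-integrable martingales with $\langle W^i,W^j\rangle_t=\delta_{ij}t$, and let $\mathcal H=\ell^2(I)$. Define the predictable $\mathcal H$-valued process $Z^X$ by
$$d\langle M^X,W^i\rangle=Z^{X,i}\,dt.$$
Bessel's inequality gives $|Z^X|^2dt\le d\langle M^X\rangle$. No representation property is assumed.

For (1), let $\lambda$ be the intensity measure of $\mu$ and $(e_j)$ an orthonormal basis of $L^2(\lambda)$. Take as $W^i$ the components of $B$ and the martingales $\int_0^t\!\int_E e_j\,d\tilde\mu$. Then $\mathcal H=\mathbb R^d\oplus L^2(\lambda)$, and $Z^Y$ is the pair $(Z,V)$.

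**The data.** The barriers $L\le U$ belong to $\mathcal S^2$. The variable $\xi$ is $\mathcal F_T$-measurable, with $L_T\le\xi\le U_T$. The driver $f(t,y,z)$, $(y,z)\in\mathbb R\times\mathcal H$, is progressive and satisfies, for a constant $\kappa>0$:

- **(F1)** $f$ is continuous in $y$, and $y\mapsto f(t,y,z)-\kappa y$ is nonincreasing.
- **(F2)** $|f(t,y,z)-f(t,y,z')|\le\kappa|z-z'|$.
- **(F3)** $\int_0^T|f(t,y,0)|\,dt<\infty$ a.s. for each $y$.

The drivers of [HW] satisfy these conditions. By monotonicity, $\int_0^T|f(t,X_t,0)|dt<\infty$ a.s. whenever $X$ has bounded paths. Put $\overline L_t=\limsup_{s\uparrow t}L_s$ and $\underline U_t=\liminf_{s\uparrow t}U_s$.

**Definition.** Let $Y$ be optional and regulated on $[\sigma,\tau]$, with $L\le Y\le U$ there and
$$
Y_t=L_t\vee(Y_{t+}\wedge U_t),\qquad \sigma\le t<\tau.\tag{2}
$$

(a) $Y$ is a *classical solution* on $[\sigma,\tau]$ if it is a semimartingale there and
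$$
\begin{gathered}
dA^Y=-f(t,Y_t,Z^Y_t)\,dt-dK^++dK^-,\\
\int_{(\sigma,\tau]}(Y_--\overline L)\,dK^+=\int_{(\sigma,\tau]}(\underline U-Y_-)\,dK^-=0,
\end{gathered}\tag{3}
$$
for some predictable increasing càdlàg processes $K^\pm$.

(b) A stochastic interval $[\alpha,\beta]$ is *admissible* if some semimartingale lies between $L$ and $U$ on it. The process $Y$ is a *solution* on $[\sigma,\tau]$ if it is a classical solution on every admissible $[\alpha,\beta]\subset[\sigma,\tau]$.

The process $K=K^+-K^-$ is determined by $Y$, and one may always take its Jordan decomposition in (3). Classical solutions therefore restrict to subintervals and paste along chains. In particular, they are solutions.

For càdlàg barriers, (2) says that $Y$ is càdlàg. In the Brownian–Poisson filtration, (a) is then equation (1), with the minimality conditions in the integral form of [HW, Remark 2.1(ii)]. Part (b) is the notion of [KR3], with (2) added to handle right jumps. Some such notion is necessary, because càdlàg barriers need not enclose any semimartingale [K].

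**Theorem A.**

1. *A solution on $[0,T]$ with $Y_T=\xi$ exists if and only if some regulated optional process lies between $L$ and $U$. It is unique. In particular, it exists for all càdlàg $L\le U$, and is then càdlàg.*
2. *A classical solution on $[0,T]$ with $Y_T=\xi$ exists if and only if some semimartingale lies between $L$ and $U$. It is the solution of part 1.*

From now on, $c$ denotes constants depending **only on $\kappa$ and $T$**.

**Theorem B.** *Let $Y,Y'$ be solutions on $[\sigma,\tau]$ for data $(f,L,U)$ and $(f',L',U')$ as above. Suppose $|f-f'|(t,y,z)\le g_t$ with $g$ progressive, and put*
$$\rho=\sup_{\sigma\le t\le\tau}\big(|L_t-L'_t|\vee|U_t-U'_t|\big).$$
*Then*
$$
\mathbb E\Big[\sup_{[\sigma,\tau]}|Y-Y'|^2\,\Big|\,\mathcal F_\sigma\Big]\le c\,\mathbb E\Big[|Y_\tau-Y'_\tau|^2+\rho^2+\Big(\int_\sigma^\tau g\,dt\Big)^2\,\Big|\,\mathcal F_\sigma\Big].
$$

**Theorem C.** *Suppose that $L,U$ are càdlàg, that $f$ is also $\kappa$-Lipschitz in $y$, and that $\mathbb E\int_0^Tf(t,0,0)^2dt<\infty$. Let $Y^n\in\mathcal S^2$ be the càdlàg solution of*
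$$
dY^n=-\big[f(t,Y^n,Z^{Y^n})+n(L-Y^n)^+-n(Y^n-U)^+\big]dt+dM^{Y^n},\qquad Y^n_T=\xi .
$$
*Then $Y^n_\theta\to Y_\theta$ in $L^2$ for every stopping time $\theta$, where $Y$ is the solution of Theorem A.*

The $Y^n$ solve ordinary Lipschitz BSDEs, so they exist by the usual contraction argument [EH].

**Theorem A contains the theorem of [HW].** Indeed, (H) makes $[0,T]$ admissible (cf. [To]). Set $\theta_0=0$, $m_k=\frac12(L_{\theta_k}+U_{\theta_k})$ and
$$\theta_{k+1}=\inf\{t>\theta_k:m_k\notin[L_t,U_t]\}\wedge T.$$
Then $\theta_{k+1}>\theta_k$ on $\{\theta_k<T\}$. If $\theta_k$ increased strictly to $\theta$, then $m_k$ would converge to an interior point of $[L_{\theta-},U_{\theta-}]$. This would force $\theta_{k+1}\ge\theta$ for large $k$, a contradiction. So the $m_k$ define a step process between the barriers with finitely many steps.

## 3. Tools

**Brackets.** Let $S=M+A$ be càdlàg, with $M$ a locally square-integrable martingale and $A$ predictable of finite variation. Then $[M,A]$ is a local martingale. By localization, for bounded predictable $h\ge0$,
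$$
\mathbb E\int h\,d\langle M\rangle=\mathbb E\int h\,d[M]\le\mathbb E\int h\,d[S].\tag{4}
$$

**Itô's formula.** Let $\varphi(x)=x^2$ or $(x^+)^2$, and let $X$ be a semimartingale on $[\sigma,\tau]$. Then
$$
\begin{aligned}
\varphi(X_t)={}&\varphi(X_\sigma)+\int_{(\sigma,t]}\varphi'(X_-)\,d\hat X+\frac12\int_\sigma^t\varphi''(X_-)\,d\langle\hat X^c\rangle\\
&+\sum_{\sigma<s\le t}\big[\varphi(X_s)-\varphi(X_{s-})-\varphi'(X_{s-})\Delta X_s\big]+\sum_{\sigma\le s<t}\big[\varphi(X_{s+})-\varphi(X_s)\big].
\end{aligned}
$$
This follows by applying the càdlàg formula for functions with absolutely continuous derivative [Pr, Theorem IV.71] to $X_+$ and regrouping the right jumps.

**Lemma 1.** *Let $X$ be an $\mathbb R^m$-valued regulated optional process on $[\sigma,\tau]$, and let $\varepsilon>0$. There is a chain $(\theta_k)$ with $\theta_0=\sigma$ such that $|X_t-X_{\theta_k+}|\le\varepsilon$ for $\theta_k<t<\theta_{k+1}$.*

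*Proof.* Put $\theta_{k+1}=\inf\{t\in(\theta_k,\tau]:|X_t-X_{\theta_k+}|>\varepsilon\}\wedge\tau$. This is a stopping time, and it exceeds $\theta_k$ on $\{\theta_k<\tau\}$. If $\theta_k$ increased strictly to $\theta$, the existence of $X_{\theta-}$ would give $\theta_{k+1}\ge\theta$ for large $k$. ∎

We use only one result on reflected equations.

**Theorem KR** ([KR1, Section 6]). *Let $L\le U$ be optional of class (D), with $L_T\le\xi\le U_T$. Let $F(t,y)$ be progressive, continuous and nonincreasing in $y$, with $\int_0^T|F(t,y)|dt<\infty$ a.s. for each $y$. Suppose that a difference $X$ of two optional strong supermartingales of class (D) lies between $L$ and $U$, and that $\mathbb E\int_0^T(|F(t,0)|+|F(t,X_t)|)dt<\infty$. Then there is a classical solution on $[0,T]$ with driver $F$ and terminal value $\xi$.*

## 4. The key estimate

The following proposition requires no information about the drift of $X$ while $X$ is in the band $[-R,R]$.

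**Proposition 2.** *Let $X\in\mathcal S^2$ be a semimartingale on $[\sigma,\tau]$, and write $M=M^X$, $A=A^X$, $Z=Z^X$. Let $g\ge0$ be progressive, let $0\le\rho\in L^2$, and let $R$ be the càdlàg martingale $\mathbb E[\rho\mid\mathcal F_t]$. Assume:*

(i) *$\operatorname{sgn}(X_-)\,dA\ge-(\kappa|X|+\kappa|Z|+g)\,dt$ on $(\sigma,\tau]\cap\{|X_-|>R_-\}$;*

(ii) *$|X_t|\le|X_{t+}|\vee R_t$ for $\sigma\le t<\tau$.*

*Then, with $X^*=\sup_{[\sigma,\tau]}|X|$ and $G=\int_\sigma^\tau g\,dt$,*
$$
\mathbb E[(X^*)^2\mid\mathcal F_\sigma]\le c\,\mathbb E[X_\tau^2+\rho^2+G^2\mid\mathcal F_\sigma].
$$

*Proof.* The hypotheses are preserved when $X,\rho,g$ are multiplied by the indicator of an event in $\mathcal F_\sigma$. It is therefore enough to prove the unconditional inequality, and we may assume $G\in L^2$. All integrals and brackets start at $\sigma$. In particular, $\mathbb E[R]_\tau\le\mathbb E\rho^2$.

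**Step 1: the distance to the band.** Put
$$
\zeta=(-R)\vee(X\wedge R),\qquad\psi=X-\zeta,\qquad P=|\psi|=(|X|-R)^+,\qquad\chi=\operatorname{sgn}X_-.
$$
Apply Itô's formula to $P^2=((X-R)^+)^2+((-X-R)^+)^2$. This gives
$$
P_t^2=P_\sigma^2+\int_{(\sigma,t]}2P_-\chi\,dA+N_t+Q_t+\sum_{\sigma\le s<t}(P_{s+}^2-P_s^2),\tag{5}
$$
where $N=\int2P_-(\chi\,dM-dR)$. Each term of the last sum is nonnegative by (ii). The process $Q$ is increasing. Its continuous part is $\langle S\rangle$, where
$$S=\int1_{\{P_->0\}}(\chi\,dM^c-dR^c),$$
and its jumps are
$$
q=P^2-P_-^2-2P_-(\chi\Delta X-\Delta R)\ge0 .
$$
It is locally integrable, since $q\le2(\Delta X)^2+2(\Delta R)^2$.

On $\{P_->0\}$ we have $\zeta_-=\chi R_-$ and $\psi_-=\chi P_-$. On this set put $w=R-\chi\zeta\in[0,2R]$. Direct substitution gives
$$
\chi\Delta X-\Delta R=\chi\Delta\psi-w,\qquad q=(\Delta\psi)^2+2P_-w,\qquad 0\le w\le2R_-+2|\Delta R|.\tag{6}
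$$

**Step 2: the term in $Z$.** By (6), $q$ controls $w$ only linearly, so $Q$ need not control $\int|Z|^2dt$. Instead we write $\kappa|Z|\,dt$ as a bracket and estimate it pathwise.

Let $\gamma=\kappa1_{\{Z\ne0\}}Z/|Z|$ and $\Gamma=\sum_i\int\gamma^i\,dW^i$. Then
$$d\langle\Gamma\rangle\le\kappa^2dt,\qquad d\langle\Gamma,M\rangle=\kappa|Z|\,dt.$$
We claim that
$$
2P_-\,|d[\Gamma,M]|\le\tfrac12\,dQ+11X_-^2\,d[\Gamma]+d[R].\tag{7}
$$
Only the set $\{P_->0\}$ matters. There $\chi\,dM^c=dS+dR^c$, so the Kunita–Watanabe inequality gives
$$
2P_-|d\langle\Gamma^c,M^c\rangle|\le\tfrac12\,d\langle S\rangle+3P_-^2\,d\langle\Gamma^c\rangle+d\langle R^c\rangle .
$$
This proves the continuous part of (7).

Since $\langle\Gamma\rangle$ is continuous, $\Gamma$ does not jump at predictable times. Hence $\Delta M=\Delta X$ whenever $\Delta\Gamma\ne0$. At such a time write
$$u=|\Delta\Gamma|,\qquad k=|\Delta R|,\qquad p=P_-,\qquad r=R_-,$$
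so that $p+r=|X_-|$. By (6), $|\Delta X|\le|\Delta\psi|+k+w$. Since $(u-\frac12)^+\le\min(u,u^2/2)$,
$$
uw\le\tfrac12w+(u-\tfrac12)^+(2r+2k)\le\tfrac12w+ru^2+2uk .
$$
Therefore
$$
\begin{aligned}
2pu|\Delta X|&\le\tfrac12(\Delta\psi)^2+2p^2u^2+pw+2pru^2+6puk\\
&\le\tfrac12q+(11p^2+2pr)u^2+k^2\\
&\le\tfrac12q+11X_-^2u^2+k^2 .
\end{aligned}
$$
This proves (7). Taking compensators, we obtain for bounded predictable $h\ge0$
$$
\mathbb E\int2\kappa hP|Z|\,dt\le\mathbb E\int h\,\big(\tfrac12\,dQ+11\kappa^2X^2dt+d[R]\big).\tag{8}
$$

**Step 3: an energy bound.** Let $b=2\kappa+11\kappa^2$ and $a=2b+1$. Let $\beta$ run through a chain that localizes $N$ and makes $Q_\beta$ integrable. Multiply (5) by $e^{at}$ and integrate by parts. Using (i), $P\le|X|$, and (8) with $h=e^{at}1_{(\sigma,\beta]}$, we get
$$
\mathbb E\int_\sigma^\beta e^{at}\big(aP^2dt+\tfrac12\,dQ\big)\le e^{aT}\,\mathbb E[P_\beta^2+\rho^2+2X^*G]+b\,\mathbb E\int_\sigma^\beta e^{at}X^2dt .
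$$
Now use $X^2\le2P^2+2R^2$, let $\beta\uparrow\tau$, and apply (8) again with $h=1$. This yields
$$
\mathbb E\Big[Q_\tau+\int_\sigma^\tau(X^2+\kappa P|Z|)\,dt\Big]\le c\,\mathcal I,\qquad\mathcal I:=\mathbb E[X_\tau^2+\rho^2+X^*G].\tag{9}
$$

**Step 4: the supremum.** Let $h=P_-/|X_-|$ on $\{P_->0\}$, and $h=0$ elsewhere. Then $0\le h\le1$ and $hR_-\le P_-$. Put
$$J=\int h(\chi\,d\hat X-dR).$$
By (6), $w^2\le2R_-w+2|\Delta R|w$, and so $w^2\le4R_-w+4(\Delta R)^2$. Hence, on $\{P_->0\}$,
$$
(\Delta J)^2\le2(\Delta\psi)^2+2h^2w^2\le2(\Delta\psi)^2+8P_-w+8(\Delta R)^2\le4q+8(\Delta R)^2.
$$
Also $\langle J^c\rangle\le\langle S\rangle$. Thus $[J]\le4Q+8[R]$.

Let $N'$ be the martingale part of $J$. By (4) and (9), $\mathbb E[N']_\tau\le c\,\mathcal I$. Since $N=\int2|X_-|\,dN'$, the Davis and Cauchy–Schwarz inequalities give
$$
\mathbb E\sup|N|\le c\,x\,\mathcal I^{1/2},\qquad x:=\|X^*\|_{L^2}<\infty .
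$$
By (5) and (i),
$$
\sup_{[\sigma,\tau]}P^2\le P_\tau^2+\int_\sigma^\tau2P(\kappa|X|+\kappa|Z|+g)\,dt+2\sup|N| .
$$
Combine this with $|X|\le P+R$, Doob's inequality and (9). We get $x^2\le c\,\mathcal I+c\,x\,\mathcal I^{1/2}$, and hence $x^2\le c\,\mathcal I$. Young's inequality applied to $\mathbb E[X^*G]$ finishes the proof. ∎

## 5. Proof of Theorem B

Let $X=Y-Y'$ and $R_t=\mathbb E[\rho\mid\mathcal F_t]$. By the optional section theorem, $|L-L'|\vee|U-U'|\le R$ on $[\sigma,\tau]$. Consequently,
$$|\overline L-\overline{L'}|\vee|\underline U-\underline{U'}|\le R_-\quad\text{on }(\sigma,\tau].$$
The map $(y,l,u)\mapsto l\vee(y\wedge u)$ is 1-Lipschitz for the maximum norm. So (2) shows that $X$ satisfies condition (ii) of Proposition 2.

**Condition (i) holds on any interval where both solutions are classical.** On $\{X_->R_-\}$,
$$
Y_->\overline{L'}+R_-\ge\overline L,\qquad Y'_-<\underline U-R_-\le\underline{U'} .
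$$
Thus $dK^+=dK'^-=0$ on this set. By (F1) and (F2),
$$
dA^X\ge-\big(f(t,Y,Z^Y)-f'(t,Y',Z^{Y'})\big)dt\ge-(\kappa|X|+\kappa|Z^X|+g)\,dt
$$
there. The set $\{X_-<-R_-\}$ is treated symmetrically.

**Removing the remaining intervals.** The process $X$ need not be a semimartingale, so we modify it where it is small. Fix $\varepsilon>0$ and apply Lemma 1 to $(Y,Y',R)$. Put
$$
\Omega_k=\{\theta_k<\tau,\ |X_{\theta_k+}|>R_{\theta_k}+3\varepsilon\}\in\mathcal F_{\theta_k}.
$$
Let $\theta'_k=\theta_{k+1}$ on $\Omega_k$, and $\theta'_k=\theta_k$ otherwise. This is a stopping time.

We claim that $[\theta_k,\theta'_k]$ is admissible for both pairs of barriers. Write $y=Y_{\theta_k+}$, $y'=Y'_{\theta_k+}$ and $r=R_{\theta_k}$. Suppose $y-y'>r+3\varepsilon$; the opposite sign is symmetric. On $(\theta_k,\theta_{k+1})$,
$$
L\le Y'+R\le y'+r+2\varepsilon\le y-\varepsilon\le Y\le U,
$$
$$
L'\le Y'\le y'+\varepsilon\le y-r-2\varepsilon\le Y-R\le U'.
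$$
So on $(\theta_k,\theta'_k)$ each pair of barriers encloses an $\mathcal F_{\theta_k}$-measurable constant. Complete these constants at the endpoints by the values of $Y$ and $Y'$ respectively. The resulting step processes prove the claim. Hence both solutions are classical on $[\theta_k,\theta'_k]$.

Off $\Omega_k$, we have $|X|\le R+6\varepsilon$ on $[\theta_k,\theta_{k+1})$. On the open interval this follows from Lemma 1, and at $\theta_k$ it follows from (ii).

Define $\tilde X=0$ on $\bigcup_k(\theta'_k,\theta_{k+1})$, and $\tilde X=X$ elsewhere. This process is a semimartingale on each $[\theta_k,\theta'_k]$ and a step process on each $[\theta'_k,\theta_{k+1}]$. It is therefore a semimartingale on $[\sigma,\tau]$. Moreover,
$$\tilde X_\tau=X_\tau,\qquad|\tilde X|\le|X|\le|\tilde X|+R+6\varepsilon.$$

It satisfies the hypotheses of Proposition 2 with $\rho+6\varepsilon$ in place of $\rho$:

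- Condition (i) was proved on $(\theta_k,\theta'_k]$. It is vacuous on $(\theta'_k,\theta_{k+1}]$, where $\tilde X_-=0$.
- Condition (ii) is inherited from $X$ on $[\theta_k,\theta'_k)$. On $[\theta'_k,\theta_{k+1})$ it holds because $|\tilde X|\le R+6\varepsilon$.

Apply Proposition 2 to $\tilde X$ and the conditional Doob inequality to $R$. Then let $\varepsilon\to0$. ∎

## 6. Proof of Theorem A

Necessity in both parts is immediate, since $Y$ lies between the barriers. Uniqueness follows from Theorem B. Sufficiency in part 2 follows from part 1 and the definition of a solution. It remains to prove existence in part 1.

We first obtain local solutions by a standard contraction argument.

**Lemma 3.** *Let $[\sigma,\tau]$ be admissible. There is a chain $(\tau_k)$ for $[\sigma,\tau]$ with the following property. For every $k$ and every $\mathcal F_{\tau_k}$-measurable $\eta\in[L_{\tau_k},U_{\tau_k}]$, there is a classical solution on $[\sigma,\tau_k]$ with terminal value $\eta$.*

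*Proof.* Let $X$ be a semimartingale between the barriers. The process $\langle M^X\rangle$ is locally bounded, and so are
$$
\int_{(\sigma,t]}|dA^X|,\qquad\sum_{\sigma\le s<t}|\Delta^+X_s|,\qquad\int_\sigma^t\big(|f(s,0,0)|+|f(s,X_s,0)|\big)ds .
$$
Indeed, each starts from zero and is either predictable and càdlàg, or adapted, increasing and left-continuous. Choose the chain so that all four are bounded at each $\tau_k$. Fix $k$, and write $\tau$ for $\tau_k$.

Let $\mathcal B$ be the space of progressive $\mathbb R\times\mathcal H$-valued processes $(y,z)$ on $(\sigma,\tau]$, with squared norm
$$\mathbb E\int_\sigma^\tau e^{at}(y^2+|z|^2)\,dt,\qquad a=4\kappa^2+1.$$
For $(y,z)\in\mathcal B$ put
$$F(t,u)=f(t,u,z_t)-\kappa u+\kappa y_t .$$
Extend the data to $[0,T]$ by setting $L=U=X=0$ before $\sigma$, $L=U=X=\eta$ from $\tau$ on, and $F=0$ outside $(\sigma,\tau]$. The extended $X$ is a square-integrable martingale plus an optional process of integrable variation. So Theorem KR applies. It gives a classical solution $Y$ on $[\sigma,\tau]$ with driver $F$ and $Y_\tau=\eta$, which is unique by Theorem B.

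By (2) and (3), every regulated process $X'$ between the barriers satisfies
$$
(Y-X')_-\,dK\le0,\qquad(Y-X')\,\Delta^+Y\ge0.\tag{10}
$$

Apply Itô's formula to $D^2$, where $D=Y-X\in\mathcal S^2$. Use (4), (10), the monotonicity of $F$, and the inequality $D_+^2-D^2\ge2D\,\Delta^+D$. After localization, with $D^*=\sup_{[\sigma,\tau]}|D|$,
$$
\mathbb E\langle M^D\rangle_\tau\le\mathbb E(D^*)^2+2\,\mathbb E\Big[D^*\Big(\int_\sigma^\tau|F(t,X_t)|\,dt+\int_{(\sigma,\tau]}|dA^X|+\sum_{\sigma\le s<\tau}|\Delta^+X_s|\Big)\Big]<\infty.
$$
Hence $(y,z)\mapsto(Y,Z^Y)$ maps $\mathcal B$ into itself.

Now take two inputs with difference $(\delta y,\delta z)$, and let $D$ be the difference of the outputs. Then $D_\tau=0$. The same computation for $e^{at}D^2$, with (10) applied to both outputs, gives
$$
\begin{aligned}
\mathbb E\int_\sigma^\tau e^{at}(aD^2+|Z^D|^2)\,dt&\le2\kappa\,\mathbb E\int_\sigma^\tau e^{at}|D|(|\delta y|+|\delta z|)\,dt\\
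&\le\mathbb E\int_\sigma^\tau e^{at}\big(4\kappa^2D^2+\tfrac12|\delta y|^2+\tfrac12|\delta z|^2\big)dt.
\end{aligned}
$$
So the map is a contraction. Its fixed point is the required solution. ∎

**Approximation.** Let $X$ be regulated and optional, with $L\le X\le U$. Redefine $X_T=\xi$. Put
$$L^n=L-\tfrac1n,\qquad U^n=U+\tfrac1n,\qquad\Theta=1+\sup_t(|L_t|\vee|U_t|)\in L^2.$$
Apply Lemma 1 with $\varepsilon=1/n$. The step process equal to $X_{\theta_k}$ at $\theta_k$ and to $X_{\theta_k+}$ on $(\theta_k,\theta_{k+1})$ is a semimartingale between $L^n$ and $U^n$.

By Lemma 3, there are a stopping time $\beta_n$ with $\mathbb P(\beta_n<T)\le2^{-n}$ and a classical solution $Y^n$ on $[0,\beta_n]$ for $(f,L^n,U^n)$ with terminal value $X_{\beta_n}$. Set $Y^n=X$ after $\beta_n$. Then $|Y^n|\le\Theta$ and $Y^n_T=\xi$.

Let $\beta=\beta_n\wedge\beta_m$. On $[\beta,T]$ we have $|Y^n-Y^m|\le2\Theta1_{\{\beta<T\}}$. Theorem B on $[0,\beta]$ therefore gives
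$$
\|Y^n-Y^m\|^2\le c\,\Big(\mathbb E[\Theta^21_{\{\beta<T\}}]+\big|\tfrac1n-\tfrac1m\big|^2\Big)\longrightarrow0 .
$$
So $Y^n\to Y$ in $\mathcal S^2$, and a.s. uniformly along a subsequence. The limit is optional and regulated, lies between $L$ and $U$, and has $Y_T=\xi$. Almost surely $\beta_n=T$ for all large $n$, so (2) passes to the limit.

**Identification.** Let $[\sigma,\tau]$ be admissible for $(L,U)$, and let $(\tau_k)$ be the chain of Lemma 3. Let $\bar Y$ be the classical solution on $[\sigma,\tau_k]$ with terminal value $Y_{\tau_k}$.

Put $\alpha_n=(\beta_n\vee\sigma)\wedge\tau_k$. Both $Y^n$ and $\bar Y$ are classical on $[\sigma,\alpha_n]$ for their respective barriers. By Theorem B,
$$
\mathbb E\sup_{[\sigma,\alpha_n]}|Y^n-\bar Y|^2\le c\,\big(\mathbb E|Y^n_{\alpha_n}-\bar Y_{\alpha_n}|^2+n^{-2}\big).
$$
Almost surely $\alpha_n=\tau_k$ for all large $n$. The right side thus tends to zero by dominated convergence. Hence $Y=\bar Y$ on $[\sigma,\tau_k]$.

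So $Y$ is classical on every $[\sigma,\tau_k]$, and therefore on $[\sigma,\tau]$. ∎

## 7. Proof of Theorem C

In this section $Y^n$ denotes the penalized solution. Write
$$\Lambda_t(y)=(L_t-y)^+-(y-U_t)^+=\Pi_t(y)-y,$$
where $\Pi_t$ is the projection onto $[L_t,U_t]$.

**Step 1: bounds uniform in $n$.** With $\Theta$ as above, put
$$\Xi=\Theta^2+\Big(\int_0^T|f(t,0,0)|\,dt\Big)^2.$$
Apply Proposition 2 to $Y^n$, with $\rho=\Theta$ and $g=|f(\cdot,0,0)|$. Condition (i) holds because $y\Lambda_t(y)\le0$ when $|y|>R_t$. We obtain $\sup_n\|Y^n\|<\infty$ and, for every stopping time $\theta$,
$$
\mathbb E\big[|Y^n_\theta-Y_\theta|^21_{O}\big]\le c\,\mathbb E[\Xi1_O],\qquad O\in\mathcal F_\theta.\tag{11}
$$

Next let a superscript $\delta>0$ refer to the barriers $L-\delta$ and $U+\delta$. From the formula for $\Lambda$,
$$(y-y')\big(\Lambda_t(y)-\Lambda^\delta_t(y')\big)\le0\qquad\text{when }|y-y'|>\delta.$$
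Proposition 2 with $\rho=\delta$ gives $\|Y^n-Y^{n,\delta}\|\le c\delta$ for all $n$. Theorem B gives $\|Y-Y^\delta\|\le c\delta$. The widened barriers satisfy (H). We may therefore assume that $Y$ is classical on $[0,T]$.

**Step 2: a corrector.** Take $\beta$ from a chain along which $K^\pm$ are bounded, say $K^\pm_\beta\le b$, and stop $K^\pm$ at $\beta$. Let $C^{n,\pm}$ be the càdlàg resolvent potentials
$$
C^{n,\pm}_t=\mathbb E\Big[\int_{(t,T]}e^{-n(s-t)}dK^\pm_s\,\Big|\,\mathcal F_t\Big].
$$
They take values in $[0,b]$, vanish at $\beta$, and satisfy
$$dA^{C^{n,\pm}}=nC^{n,\pm}dt-dK^\pm.$$
Also $C^{n,\pm}_\theta\to0$ a.s. for each stopping time $\theta$. By Fubini's theorem, dominated convergence and (3),
$$
\begin{aligned}
\mathbb E\int_0^Tn(Y-L)C^{n,+}dt&=\mathbb E\int_{(0,T]}\Big(\int_0^sne^{-n(s-t)}(Y_t-L_t)\,dt\Big)dK^+_s\\
&\longrightarrow\mathbb E\int_{(0,T]}(Y_--L_-)\,dK^+=0.
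\end{aligned}\tag{12}
$$
The same holds for $n(U-Y)C^{n,-}$.

**Step 3: the integrands of the correctors vanish.** We show that
$$
\mathbb E\Big(\int_0^T|Z^{C^{n,\pm}}|\,dt\Big)^2\to0.\tag{13}
$$
As in Peng's monotonic limit theorem [Pe], we discard a small set containing the jumps of $K^\pm$.

Drop the sign in this step, and write $z^n=Z^{C^n}$. Itô's formula for $(C^n)^2$ and (4) give, for stopping times $\alpha\le\alpha'$,
$$
\mathbb E\Big[\int_\alpha^{\alpha'}|z^n|^2dt\,\Big|\,\mathcal F_\alpha\Big]\le\mathbb E\Big[(C^n_{\alpha'})^2+2\int_{(\alpha,\alpha']}C^n_-\,dK\,\Big|\,\mathcal F_\alpha\Big]\le3b^2.\tag{14}
$$
It follows that
$$\mathbb E\Big(\int_0^T|z^n|^2dt\Big)^2=2\,\mathbb E\int_0^T|z^n_t|^2\int_t^T|z^n_s|^2ds\,dt\le18b^4.$$
Thus $\int_0^T|z^n|dt$ is bounded in $L^4$, and it suffices to prove convergence in $L^1$.

Define a finite measure on predictable sets by
$$m(O)=\mathbb E\sum_t1_O(t)(\Delta K_t)^2.$$
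The process $C^n_{t-}$ is the predictable projection of $\int_{[t,T]}e^{-n(s-t)}dK_s$, and this integral decreases to $\Delta K_t$. Since $K$ is predictable, (14) gives
$$
\limsup_n\mathbb E\int1_O|z^n|^2dt\le2m(O)
$$
for every finite disjoint union $O$ of stochastic intervals $(\alpha,\alpha']$.

These unions form an algebra generating the predictable $\sigma$-field on $\Omega\times(0,T]$. The measure $m$ is singular with respect to $\mathbb P\otimes dt$, because it is carried by the predictable set $\{\Delta K\ne0\}$. For each $\varepsilon>0$ we can therefore choose such an $O$ with $m(O)<\varepsilon$ and $(\mathbb P\otimes dt)(O^c)<\varepsilon$. By Cauchy–Schwarz,
$$
\limsup_n\mathbb E\int_0^T|z^n|\,dt\le\sqrt{2T\varepsilon}+\sqrt{3b^2\varepsilon}.
$$
This proves (13).

**Step 4: conclusion.** Put $C^n=C^{n,+}-C^{n,-}$ and $D=Y^n-Y+C^n$. Write $\Lambda=\Lambda_t(Y^n_t)$ and $\Pi=\Pi_t(Y^n_t)$. On $[0,\beta]$ the terms $dK$ cancel, and
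$$
dA^D=-\big[f(t,Y^n,Z^{Y^n})-f(t,Y,Z^Y)+n(\Lambda-C^n)\big]dt .
$$
We have $D=(\Pi-Y)-(\Lambda-C^n)$ and $(\Pi-Y)\Lambda\le0$. Therefore
$$
D(\Lambda-C^n)\le(Y-\Pi)C^n\le(Y-L)C^{n,+}+(U-Y)C^{n,-}.
$$
The difference of the drivers is at most $\kappa(|D|+|Z^D|+|C^n|+|Z^{C^n}|)$ in absolute value. Apply Itô's formula to $e^{at}D^2$ on $[\theta\wedge\beta,\beta]$, with $a=2\kappa+\kappa^2$. Using (4), we obtain
$$
\begin{aligned}
\mathbb ED_{\theta\wedge\beta}^2\le{}&c\,\mathbb ED_\beta^2+c\,\|D\|\,\Big\|\int_0^T(|C^n|+|Z^{C^n}|)\,dt\Big\|_{L^2}\\
&+c\,\mathbb E\int_0^Tn\big[(Y-L)C^{n,+}+(U-Y)C^{n,-}\big]dt .
\end{aligned}
$$
The norm $\|D\|$ is bounded in $n$, so the last two terms tend to zero by Steps 2 and 3. Moreover, $D_\beta=(Y^n_\beta-Y_\beta)1_{\{\beta<T\}}$.

Apply (11) at time $\beta$ on $\{\beta<T\}$, and at time $\theta$ on $\{\theta>\beta\}$. Since $C^n_{\theta\wedge\beta}\to0$ in $L^2$, we get
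$$
\limsup_n\mathbb E|Y^n_\theta-Y_\theta|^2\le c\,\mathbb E[\Xi1_{\{\beta<T\}}].
$$
The right side tends to zero along the chain. ∎

## 8. Two remarks

**The mixed game.** Theorem 5.1 of [HW] states that, under (H) and the other assumptions of their Section 5, the mixed game of control and stopping has value $Y_0$. Here $Y$ solves (1) with the Isaacs Hamiltonian as driver. Replacing $(L,U)$ by $(L-\delta,U+\delta)$ changes every payoff by at most $\delta$. By Theorem B it changes $Y_0$ by at most $c\delta$. Letting $\delta\to0$ removes (H) from that theorem as well.

**Theorem B does not extend to $Z$ or to systems.** Take a Brownian motion $B$ and $L=U=\varepsilon\sin(B/\varepsilon)$. The barriers tend to zero uniformly, but $Z^\varepsilon=\cos(B/\varepsilon)$ does not tend to zero. Now add a second equation with driver $|Z^\varepsilon|$, barriers $\pm T$ and terminal value $0$. Its initial value is
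$$\mathbb E\int_0^T|\cos(B_t/\varepsilon)|\,dt\longrightarrow 2T/\pi,$$
whereas the limiting data give $0$. So for systems the solution is not even continuous in the barriers.
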